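# Rectified Geometric Hall Effect in an Interacting Bose Gas with a Skyrmion Spin Texture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose gas in a shaken skyrmion spin texture feels a weak effective Lorentz force. We derive its nonlinear center-of-mass response from the $N$-atom Schrödinger equation, for a wide texture and nonresonant internal modes. At fixed resonant drive, the Hall angular momentum has a closed form and changes by an asymptotic factor $-e^{\pi\sqrt{15}/9}$ per beat. A slow downward frequency sweep rectifies this response. We prove that a linear drive then produces a nearly circular orbit whose handedness is fixed by the Berry curvature, even as the flux through the cloud tends to zero, and that no vortices are created. We also find the drive polarization that reverses the circulation. It determines the effective magnetic field independently of interactions and atom number.

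---

A spin that follows a non-coplanar magnetic field couples its orbital motion to a Berry curvature [1]. In a magnetically trapped condensate this curvature acts as a magnetic field on neutral atoms [2], but its cyclotron frequency is typically a thousand times smaller than the trap frequency. Choi *et al.* [3] detected it by shaking a skyrmion texture along a line and observing a clockwise orbit, accompanied by vortices. Their single-particle model allows both senses of rotation, and they left the origin of the observed handedness open. Kang *et al.* [4] later showed that trap anharmonicity couples the orbit to the internal motion, and that a slightly elliptical drive suppresses vortex generation. They asked how this critical polarization depends on the gauge field. Related theory treats free skyrmion precession [5] and the internal dynamics of orbiting condensates [6].

Amplification of a weak chiral bias is familiar elsewhere. A linearly driven spherical pendulum spontaneously whirls [7]. The same instability magnifies the Sagnac splitting in Kerr resonators [8,9], where two asymmetries can also be balanced against each other [10]. Frequency sweeps excite condensates autoresonantly [11], and a small bias can select the outcome of a passage through a critical point [12,13]. We borrow these ideas, and our two-mode Hamiltonian is the lossless form of the model in Refs. [8–10].

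In this Letter, we derive that Hamiltonian for an interacting gas in the skyrmion trap and obtain three results from it. The first extends the early-time $t^2$ law of Ref. [3] to the full anharmonic beat dynamics. The second is a protocol with a deterministic Hall response of finite size at vanishing flux. The third answers the question of Ref. [4] for the center-of-mass circulation under this protocol. The work is analytical, and the proofs are in the Supplemental Material.

We consider $N$ bosons in a plane at distance $|z_m|$ from the zero of a quadrupole field, and set $a=2|z_m|$. As in Refs. [3,4], the spin follows the field adiabatically and the variation of the field across the thin cloud is neglected. In the frame of the field zero $\mathbf r_m(t)$,

$$H_N=\sum_j\Big[\frac{(\mathbf p_j-\mathbf A(\mathbf r_j))^2}{2m}+V(r_j)+m\ddot{\mathbf r}_m\!\cdot\mathbf r_j\Big]+H_z+\sum_{i<j}U_{ij},\tag{1}$$

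$$V=m\omega_r^2a\sqrt{r^2+a^2},\qquad \mathbf A=\frac{q\hbar}{r}\Big(1-\frac{a}{\sqrt{r^2+a^2}}\Big)\hat\theta .\tag{2}$$

Here $\mathbf r_j$ is the in-plane position, $H_z$ describes harmonic axial motion, and $U$ is any bounded, rotationally invariant pair potential. The charge is $q=-m_F\,\mathrm{sgn}\,z_m$, and the central cyclotron frequency is $\omega_c=q\hbar/ma^2$. We take $q>0$, as in Ref. [3]. Reversing $q$ mirrors all results.

The texture moves as

$$x_m+iy_m=-\tfrac12X_m\big(f_+e^{i\phi}+f_-e^{-i\phi}\big),\qquad \dot\phi=\omega_D+\Gamma\delta ,\tag{3}$$

so $f_+=f_-$ is a linear drive. The amplitudes $f_\pm$ and the detuning $\delta$ are smooth functions of $\tau=\Gamma t$. With $\ell=\sqrt{\hbar/m\omega_r}$, the natural scales are

$$R=(X_ma^2)^{1/3},\qquad \Gamma=\frac{\omega_rR^2}{4a^2},\qquad \epsilon=\frac{\omega_c}{2\Gamma}=\frac{2q\ell^2}{R^2}.\tag{4}$$

The parameters of Ref. [3] give $R\approx22~\mu$m, $\Gamma\approx5.8~\mathrm s^{-1}$, and $\epsilon\approx0.046$. We study the limit $a\to\infty$ at fixed $R$, $\omega_r$, $N$, and $U$. The flux through the cloud then vanishes as $a^{-2}$.

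Let $H_0$ be the Hamiltonian with a harmonic trap, no gauge field, and no drive. It separates into an in-plane center-of-mass oscillator and an internal part with ground state $\chi_0$ [14]. The gas starts in the ground state of $H_0$, whose mean square radius $\langle r^2\rangle$ defines $\omega_D=\omega_r(1-\langle r^2\rangle/2a^2)$. We assume one spectral condition:

**(NR)** There is no internal excitation of energy $\hbar\omega_r$ with angular momentum $\pm\hbar$, and none of energy $2\hbar\omega_r$ with angular momentum $0$ or $\pm2\hbar$.

The hydrodynamic spectrum of a pancake condensate satisfies (NR). Its lowest internal modes with angular momentum $0$, $\hbar$, and $2\hbar$ lie at $\sqrt{10/3}\,\omega_r$, $\sqrt{17/3}\,\omega_r$, and $\sqrt2\,\omega_r$ [15]. All other states in these sectors lie above $2\omega_r$. The condition excludes the ideal gas and the scale-invariant two-dimensional gas [16].

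Write the center of mass as $Z=X+iY=R(u^\dagger e^{i\phi}+ve^{-i\phi})$. The counterclockwise and clockwise amplitudes obey $[u,u^\dagger]=[v,v^\dagger]=1/\mathcal N$, where $\mathcal N=NR^2/\ell^2$. Define $n=|u|^2+|v|^2$, $L=|u|^2-|v|^2$, and

$$H=\delta n+\epsilon L+\tfrac34n^2-\tfrac14L^2-2\,\mathrm{Re}(f_+u+f_-v).\tag{5}$$

Under (NR), the exact rotating-frame state converges in norm, up to a phase, to $\psi(\tau)\otimes\chi_0$. The convergence is uniform on bounded intervals of $\tau$, and

$$i\partial_\tau\psi=-\mathcal N:\!H\!:\psi ,\tag{6}$$

where $\psi(0)$ is the vacuum and the colons denote normal ordering. The angular momentum per atom is $L_z/N=m\omega_rR^2L$.

Interactions therefore enter only through $\omega_D$. The internal state remains $\chi_0$, so the cloud moves rigidly and acquires no vortices. For $N\to\infty$, the state concentrates at each finite $\tau$ on the classical trajectory $u'=i\,\partial H/\partial u^*$, $v'=i\,\partial H/\partial v^*$ [17].

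We first take a fixed resonant linear drive, $\delta=0$ and $f_\pm=1$. Without the quartic terms, $|u|=|v|$ at all times, so the Lorentz force only turns the axis of oscillation. With them, the classical response to first order in $\epsilon$ is

$$\frac{L_z}{N}=-\frac{32\,q\hbar}{27\kappa}\,(\sin\vartheta)^{1/3}\int_0^\vartheta\frac{\sinh\kappa(\vartheta-\vartheta')}{(\sin\vartheta')^{1/3}}\,d\vartheta',\qquad \kappa=\frac{\sqrt{15}}{9}.\tag{7}$$

The cube roots are real. The angle $\vartheta$ increases from zero according to $d\vartheta/d\tau=\frac9{16}(\frac{32}3\sin\vartheta)^{2/3}$, and it advances by $\pi$ in each beat of duration $2.67/\Gamma$.

Equation (7) is $q\hbar$ times a universal function of $\Gamma t$. The first beat is clockwise, later beats alternate in sign, and the ratio of successive beats tends to $-e^{\pi\kappa}\approx-3.86$. A fixed resonant drive thus amplifies the Hall signal exponentially but does not rectify it.

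Rectification is achieved by a sweep. The linear drive is raised from $0$ to $1$ at a detuning $\delta_0>\epsilon+2$, and $\delta$ is then lowered to $\delta_1\le-1$. The whole protocol is a fixed smooth function of $s=\tau/T\in[0,1]$.

For every $\epsilon>0$, the function $H$ has a unique, nondegenerate global minimum $(u_*,v_*)$ along this path, and the gas follows it. Precisely, there are constants $C$ and $N_0$, depending only on $\epsilon$ and the path, such that

$$\limsup_{a\to\infty}\ \mathrm{Prob}\left(\Big|\frac{L_z}{Nm\omega_rR^2}-(u_*^2-v_*^2)\Big|>\eta\right)\le\frac{C}{\eta^2}\Big(\frac1{T^2}+\frac1N\Big)\tag{8}$$

for all $N\ge N_0$, $T\ge1$, $s\in[0,1]$, and $\eta>0$. The same bound holds for the distance of $Z/R$ from $u_*e^{i\phi}+v_*e^{-i\phi}$.

Once the drive is on, $v_*>u_*>0$, so this orbit is clockwise at every detuning. At the end of the sweep,

$$\frac{u_*}{v_*}<|\delta_1|^{-3/2},\qquad \frac{L_z}{N}=-\big[4ma^2\Delta\,(1+\theta)+2q\hbar\big],\qquad|\theta|<|\delta_1|^{-3/2},\tag{9}$$

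where $\Delta=\Gamma|\delta_1|$ is the final red detuning. Equations (8) and (9) are our main result. The orbit can be made as circular, and the wrong handedness as improbable, as desired. The leading angular momentum is set by the detuning and does not depend on the strength of the Berry curvature, whose sign alone chooses the direction. That direction is the one observed in Ref. [3].

We now let the drive be elliptical, $f_\pm=f(s)(1\pm e)$ with $|e|<1$, and use the same sweep. At full amplitude, define

$$u_0=(f_+/2)^{1/3},\qquad v_0=(f_-/2)^{1/3},\qquad p=\tfrac32(u_0^2-v_0^2).$$

Take $a\to\infty$, then $N\to\infty$, then $T\to\infty$. For sufficiently negative $\delta_1$, the final orbit is

$$\text{counterclockwise if }\ \epsilon<p,\qquad\text{clockwise if }\ \epsilon>p+\frac{\max(p,0)^3}{2v_0^4}.\tag{10}$$

The reversal is thus confined to a narrow window adjoining $p=\epsilon$. In terms of the circular drive amplitudes $X_\pm=f_\pm X_m/2$, this condition reads

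$$\frac{\omega_c}{\omega_r}=\frac34\left[\Big(\frac{X_+}{a}\Big)^{2/3}-\Big(\frac{X_-}{a}\Big)^{2/3}\right].\tag{11}$$

Finding the polarization at which the orbit reverses therefore measures $\omega_c$ without knowledge of $U$, $N$, or $\omega_D$. For $\epsilon=0.046$ the reversal occurs at $e\approx0.036$, and the relative width of the window in Eq. (10) is below $0.3\%$. The required counterclockwise excess agrees in sign with the asymmetry reported in Ref. [4].

These results are asymptotic and apply at zero temperature in an axisymmetric trap. The limit $a\to\infty$ is taken at fixed $N$, and the constant $C$ is not explicit. The experiments [3,4] used fixed frequencies and orbits large enough to nucleate vortices, which places them outside this limit. We do not claim to explain their persistent clockwise motion or their vortex numbers.

In conclusion, trap anharmonicity turns the geometric Hall effect of an interacting gas into an exponentially growing response, and a frequency sweep converts it into steady circulation of definite sign. Vortex nucleation is not needed for either. Equation (11) offers a null measurement of the Berry curvature, and the same method could compare spin states of opposite $q$.

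## Supplemental Material

**Many-body reduction**

Set $\hbar=m=\omega_r=1$, so that $\Gamma=R^2/4a^2$ and $X_m=4R\Gamma$. Up to a constant, Taylor's theorem gives

$$H_N=H_0-\frac1{8a^2}\sum_jr_j^4-\frac q{2a^2}L_z+\frac{NX_m}2\mathrm{Re}\big[(f_+e^{-i\phi}+f_-e^{i\phi})Z\big]+O(a^{-4}).\tag{S1}$$

The remainder is at most first order in derivatives, with coefficients bounded by $a^{-4}$ times a fixed polynomial in the positions. The geometric scalar potential, if included, changes only the constant and the remainder.

Write $x_j+iy_j=Z+\rho_j$ with $\sum_j\rho_j=0$, and $Z=(b_+^\dagger+b_-)/\sqrt N$. Let $\nu_\pm=b_\pm^\dagger b_\pm$ and $\nu=\nu_++\nu_-$. Then $H_0=E_0+\nu+G$, where $G\ge0$ acts on the internal and axial coordinates.

The operator $G$ has discrete spectrum. Its ground state $\chi_0$ is positive, and hence unique and rotationally invariant. Its eigenfunctions and their gradients decay faster than any power, because $U$ is bounded and the confinement is harmonic. Moreover,

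$$\sum_jr_j^4=N|Z|^4+4|Z|^2\sum_j|\rho_j|^2+\Big(\bar Z^2\sum_j\rho_j^2+2\bar Z\sum_j\rho_j|\rho_j|^2+\mathrm{c.c.}\Big)+\sum_j|\rho_j|^4.\tag{S2}$$

In the frame defined by $e^{-iE_0t-i\phi\nu}$, the Hamiltonian is

$$\tilde H=G+\Gamma\sum_{|k|\le4}e^{ik\phi}W_k(\tau)+O(\Gamma^2).$$

Each $W_k$ is a finite sum of products of a polynomial in $b_\pm,b_\pm^\dagger$ and an internal operator.

We compute $\bar W_0=\langle\chi_0|W_0|\chi_0\rangle$. The $\nu$-conserving part of $N|Z|^4$ is

$$N^{-1}\big(:\!\nu_+^2+\nu_-^2+4\nu_+\nu_-\!:+\,4\nu+2\big).$$

The second term of Eq. (S2) contributes $4\langle|\rho|^2\rangle(\nu+1)$, and the terms in parentheses there average to zero. Since $\langle r^2\rangle=\langle|\rho|^2\rangle+1/N$, the terms linear in $\nu$ add $(\omega_D-1)\nu$ to the Hamiltonian. Together with the frame term $(1-\dot\phi)\nu$, they give $-\Gamma\delta\nu$. The gauge term gives $-q(\nu_+-\nu_-)/2a^2$. The drive gives $\frac14\sqrt NX_m\sum_\pm f_\pm(b_\pm+b_\pm^\dagger)$. Substituting $(b_+,b_-)=\sqrt{\mathcal N}(u,v)$, we obtain $\bar W_0=-\mathcal N:\!H\!:$ up to a constant, which we absorb in the phase.

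Let $\psi$ solve Eq. (6). Only the linear drive changes $\nu$, so $|\partial_\tau\langle(\nu+1)^k\rangle|\le C_k\langle(\nu+1)^k\rangle$ for every $k$. Hence $\psi$ and $\partial_\tau\psi$ remain Schwartz functions.

Consider the trial state $\psi\otimes\chi_0+\Gamma\sum_ke^{ik\phi}\Phi_k(\tau)$. Since $\dot\phi=1+O(\Gamma)$, it solves the Schrödinger equation to order $\Gamma$ if

$$G\Phi_0=-(W_0-\bar W_0)\,\psi\otimes\chi_0,\qquad(G+k)\Phi_k=-W_k\,\psi\otimes\chi_0\quad(k\ne0).\tag{S3}$$

Each right-hand side is orthogonal to the kernel of the operator on the left:

- For $k>0$ the kernel is trivial, and for $k=0$ orthogonality holds by construction.
- For $k=-1$, Eq. (S2) shows that the internal vectors have angular momentum $\pm1$. For $k=-2$ they have angular momentum $0$ or $\pm2$. Condition (NR) covers both cases.
- Finally, $W_{-3}=0$, and $W_{-4}$ acts only on the center of mass.

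Only finitely many fixed internal vectors occur in Eq. (S3). Replace each by a finite part of its expansion in eigenvectors of $G$, with norm error at most $\lambda$. The resulting $\Phi_k$ are finite sums of Schwartz functions times eigenvectors, so every remaining term of the Hamiltonian acts on them with finite norm.

The residual of the trial state is then at most $C\Gamma\lambda+C_\lambda\Gamma^2$. By unitarity and Duhamel's formula, the exact state differs from $\psi\otimes\chi_0$ by at most $CT\lambda+C_\lambda(1+T)\Gamma$ for $t\le T/\Gamma$. Letting $\Gamma\to0$ and then $\lambda\to0$ proves the reduction.

**Fixed-frequency dynamics**

Put $\sigma=u+v$ and $d=u-v$, so that $L=\mathrm{Re}(\sigma d^*)$. For $\delta=0$ and $f_\pm=1$, to first order in $\epsilon$,

$$\sigma'=\tfrac{3i}4|\sigma|^2\sigma-2i,\qquad d'=\tfrac{3i}4|\sigma|^2d+i\big(\epsilon-\tfrac12L\big)\sigma .$$

Let $(w,\vartheta)$ solve $w'=2\cos\vartheta$ and $\vartheta'=9w^2/16$, starting from $(0,0)$. Then $\sin\vartheta=3w^3/32$ at all times, and substitution shows that $\sigma=-iwe^{i\vartheta}$ solves the first equation. The beat duration is $\int_0^\pi16\,d\vartheta/9w^2=\frac{16}9(\frac3{32})^{2/3}B(\frac16,\frac12)\approx2.67$.

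Write $d=-ie^{i\vartheta}(\xi_1+i\xi_2)$. Then $L=w\xi_1$ and

$$\xi_1'=-\tfrac3{16}w^2\xi_2,\qquad \xi_2'=\epsilon w-\tfrac5{16}w^2\xi_1 .$$

At early times $\xi_2\simeq\epsilon\tau^2$, which is the quadratic law of Ref. [3]. With $\vartheta$ as the independent variable,

$$\frac{d^2\xi_1}{d\vartheta^2}=\frac5{27}\xi_1-\frac{16\epsilon}{27w}.\tag{S4}$$

The source is integrable and the initial data vanish. Variation of constants, with $L_z/N=2q\hbar L/\epsilon$, gives Eq. (7).

The function $P(\vartheta)=\int_0^\vartheta(\sin\vartheta')^{-1/3}d\vartheta'$ is nonnegative and $2\pi$-periodic. The integral in Eq. (7) equals $\kappa\int_0^\vartheta\cosh[\kappa(\vartheta-\vartheta')]P(\vartheta')\,d\vartheta'$. It is therefore positive and asymptotic to a positive multiple of $e^{\kappa\vartheta}$. This proves the sign alternation and the growth factor.

**Stationary orbits**

For $f_\pm>0$, stationary points of $H$ with $u,v>0$ satisfy

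$$\delta+\epsilon+u^2+2v^2=f_+/u,\qquad \delta-\epsilon+v^2+2u^2=f_-/v .\tag{S5}$$

Define $u_0$, $v_0$, and $p$ from $f_\pm$ as in the main text. Put $\alpha=u/u_0$, $\beta=v/v_0$, and $\gamma(x)=x^2+2/x-3$. The function $\gamma$ falls from $\infty$ to $0$ on $(0,1]$ and then increases. Subtracting the two equations (S5) gives

$$u_0^2\gamma(\alpha)-v_0^2\gamma(\beta)=2(\epsilon-p).\tag{S6}$$

If $\epsilon>p$, each $\beta>0$ determines exactly one $\alpha\in(0,1)$, and the dependence is smooth. We call this the clockwise branch.

Under the second condition in Eq. (10), $\alpha\beta<1$ on this branch. Otherwise $\beta>1$ and $\gamma(\alpha)\le\gamma(1/\beta)$, so that

$$2(\epsilon-p)\le\frac{(\beta-1)^2}{\beta^2}\Big[\frac{2p}3(1+2\beta)-v_0^2(\beta^2-1)\Big].$$

For $p\le0$ the right side is negative, a contradiction. For $p>0$, use $1+2\beta<2(1+\beta)$ and $1+\beta<2\beta^2$. The right side is then at most

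$$\max_{y>0}\,2y^2\Big(\frac{4p}3-v_0^2y\Big)=\frac{512\,p^3}{729\,v_0^4}<\frac{p^3}{v_0^4},$$

which again contradicts Eq. (10). Since $\alpha^3+\beta^3\ge2(\alpha\beta)^{3/2}$, it follows that

$$D\equiv1+\alpha^3+\beta^3-3\alpha^3\beta^3>0 .$$

Along the branch, $\delta=\epsilon+f_-/v-v^2-2u^2$. Differentiating with the help of Eq. (S6) gives

$$\frac{d\delta}{dv}=-\frac{f_-D}{v^2(1-\alpha^3)}<0 .\tag{S7}$$

Thus $\delta$ runs monotonically from $+\infty$ to $-\infty$. At the latter end, $v\to\infty$ and $u\to0$.

In the phases of $u$ and $v$, the Hessian of $H$ is $\mathrm{diag}(2f_+u,2f_-v)$. In the variables $(|u|^2,|v|^2)$ it is

$$M=\begin{pmatrix}1+\alpha^{-3}&2\\2&1+\beta^{-3}\end{pmatrix},\qquad\det M=\frac D{\alpha^3\beta^3}>0,\tag{S8}$$

and the mixed terms vanish. Every point of the branch is therefore a nondegenerate local minimum. If instead $0<\epsilon<p$, exchange the two modes. This sends $(\epsilon,p)$ to $(-\epsilon,-p)$ with $-\epsilon>-p$ and $-p<0$, and gives a counterclockwise branch with the same properties.

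The initial ramp connects to these branches. At $f=0$, the origin is the unique, nondegenerate minimum because $\delta_0>\epsilon$. For $0<f_\pm\le2$ and $\delta_0>\epsilon+2$, Eq. (S5) gives $u<f_+/2$ and $v<f_-/2$, hence $\alpha,\beta<1$. On this convex region of the variables $(|u|^2,|v|^2)$, the matrix $M$ is positive definite. The positive stationary point is therefore unique and nondegenerate throughout the ramp.

For a linear drive, $p=0$ and the branch consists of global minima. To see this, note that $H$ is coercive and that $f_\pm>0$ forces every global minimizer to have $u,v>0$. Exchanging $u$ and $v$ changes $H$ by $2\epsilon(v^2-u^2)$, so $v\ge u$. Equation (S6) gives $\gamma(\alpha)>\gamma(\beta)$, which forces $\alpha<\beta$ and $\alpha<1$. The minimizer thus lies on the clockwise branch, and Eq. (S7) makes it unique.

At $f_\pm=1$, the difference of Eqs. (S5) factors as

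$$(v-u)\Big[\frac1{uv}-u-v\Big]=2\epsilon .$$

Hence $uv(u+v)<1$, which implies $u<v^{-2}$ and $2u^2<1/v$. The second equation (S5) then gives $\epsilon-\delta<v^2<\epsilon-\delta+1/v$. For $\delta=\delta_1\le-1$ we obtain $u/v<|\delta_1|^{-3/2}$ and

$$-\delta_1^{-2}<v^2-u^2-|\delta_1|-\epsilon<|\delta_1|^{-1/2}.$$

Since $m\omega_rR^2=4ma^2\Gamma=2q\hbar/\epsilon$, this is Eq. (9).

**Adiabatic following**

For the linear drive, the minimizer $z_*(s)=(u_*,v_*)$ is smooth by the implicit function theorem. Let $\zeta=(u,v)-z_*$ and $E_s(\zeta)=H(z_*+\zeta)-H(z_*)$. This quartic polynomial has no constant or linear term. Nondegeneracy, uniqueness, quartic growth, and compactness in $s$ give

$$c\,(|\zeta|^2+|\zeta|^4)\le E_s(\zeta),\qquad|\partial_sE_s(\zeta)|\le C\,(|\zeta|^2+|\zeta|^4).\tag{S9}$$

Displace $\psi$ by $z_*(s)$. Up to a constant, the displaced state evolves under $-\mathcal N:\!K\!:$, where

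$$K=E_s(\zeta)+\frac2T\,\partial_sz_*\cdot\mathrm{Im}\,\zeta .$$

Because $:\!K\!:$ generates the motion, we have exactly

$$\partial_s\langle:\!K\!:\rangle=\Big\langle:\!\partial_sE_s+\frac2T\,\partial_s^2z_*\cdot\mathrm{Im}\,\zeta\!:\Big\rangle .\tag{S10}$$

Let $Q\ge0$ be the Husimi distribution of the displaced state, and let $\mu=\int Q\,(|\zeta|^2+|\zeta|^4)$. For any polynomial $F$,

$$\langle:\!F\!:\rangle=\int Q\,\exp\!\big(-\mathcal N^{-1}\partial_\zeta\!\cdot\partial_{\zeta^*}\big)F .$$

If $F$ has degree at most four and bounded coefficients, this differs from $\int QF$ by at most $C(1+\mu)/\mathcal N$. Put $h=T^{-2}+\mathcal N^{-1}$. For $\mathcal N$ above a constant, Eqs. (S9) and (S10) and the inequality $2|\zeta|/T\le\lambda|\zeta|^2+1/\lambda T^2$ with small $\lambda$ yield

$$\langle:\!K\!:\rangle\ge\tfrac c2\mu-Ch,\qquad|\partial_s\langle:\!K\!:\rangle|\le C(\mu+h).$$

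Initially $z_*=0$ and the state is the vacuum, so $\langle:\!K\!:\rangle=0$. Gronwall's inequality gives $\mu\le Ch$ for all $s\in[0,1]$, with $C$ independent of $T$ and $\mathcal N$.

The squared deviations of $L$ and $Z/R$ from their values at $z_*$ are polynomials bounded by $C(|\zeta|^2+|\zeta|^4)$, up to ordering corrections of order $1/\mathcal N$. Their expectations are therefore at most $Ch$. Chebyshev's inequality, with $\mathcal N=2qN/\epsilon$, gives Eq. (8) for $\psi$. Norm convergence transfers these probabilities to the exact $N$-atom state.

For the elliptical drive, the limit $N\to\infty$ gives classical motion [17]. Let $z_*(s)$ be the smooth family of nondegenerate local minima constructed above. Equation (S9) now holds in a fixed ball around $\zeta=0$, and $dK/ds=\partial_sK$ along the trajectory. The same Gronwall argument gives $|\zeta|\le C/T$ as long as the trajectory stays in the ball, so for large $T$ it never leaves. The gas follows the corresponding branch, which proves Eq. (10). Equation (11) is the condition $p=\epsilon$ rewritten with Eq. (4).
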